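\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\sh}{\mathcal}
\newcommand{\OO}{\mathcal O}
\newcommand{\op}{\mathrm{op}}
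\newcommand{\Lt}{\otimes^{\mathbf L}}

\title[Finiteness for noetherian graded algebras]{Cohomological dimension and Hilbert series of noetherian graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a noetherian connected graded algebra over an algebraically closed field. Stafford and Van den Bergh asked whether $R$ must have finite cohomological dimension. It is also unknown whether its Hilbert series must be rational, or even whether its GK-dimension must be finite. We reduce these questions to one about division algebras.

Each critical $R$-module has a division algebra of rational endomorphisms, the analogue of a residue field. Suppose that all of these have finite Hochschild dimension. We show that $R$ then has finite left and right cohomological dimension. In characteristic zero we show further that the Hilbert series of all finitely generated $R$-modules are rational, with a common cyclotomic denominator. We assume no $\chi$ condition, no strong noetherian property and no bound on growth.

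We verify the hypothesis for every noetherian graded subalgebra of the twisted homogeneous coordinate ring of a projective variety, and for noncommutative surfaces that have Hilbert quasi-polynomials and a function skew field on Artin's list.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Noetherian graded algebras can lack most of the good properties of their commutative counterparts. The na\"ive blowups of \cite{KRS} and the idealizers of \cite{Ro,Si} need not be strongly noetherian, need not satisfy the $\chi$ conditions, and may look quite different from the left and from the right. A few basic finiteness properties have nevertheless survived every example. This paper is about two of them.

We work over an algebraically closed field $\kk$. Algebras are connected $\mathbb N$-graded, and \emph{noetherian} means left and right noetherian.

\begin{defn}
The \emph{local cohomology} of a graded right $R$-module $M$ is
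\[ H^q_{\mathfrak m}(M)=\varinjlim_n \underline{\Ext}^q_R(R/R_{\geq n},M). \]
We say that $R$ has \emph{finite right cohomological dimension} if $H^q_{\mathfrak m}=0$ for $q\gg0$.
\end{defn}

By \cite[Proposition 7.2]{AZ}, this says that the global section functor on the noncommutative projective scheme $\Proj R$ has finite cohomological dimension. For commutative $R$ it holds by Grothendieck's vanishing theorem. Stafford and Van den Bergh \cite[p.~194]{SV} asked whether it holds for every noetherian $R$.

The second property concerns growth. Stephenson and Zhang \cite{SZ} proved that a noetherian graded algebra grows subexponentially, and that its GK-dimension is finite if its global dimension is finite. Whether the GK-dimension is always finite, and whether the Hilbert series is always rational, has remained open.

Beyond algebras of finite global dimension, positive answers have come from normal elements \cite{AZ} or from an explicit geometric description of the ring \cite{AV,KRS,Ro}. Our starting point is the following result of the second kind. A \emph{geometric idealizer} is the idealizer, in a twisted homogeneous coordinate ring $B(X,\sh L,\sigma)$, of the right ideal of sections vanishing on a closed subscheme $Z\subset X$.

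\begin{theorem}[{Sierra, \cite[Section 9]{Si}}]\label{thm-sierra}
A noetherian geometric idealizer has finite left and right cohomological dimension. There is a right noetherian geometric idealizer of infinite right cohomological dimension.
\end{theorem}

In Sierra's proof, the \emph{left} noetherian property forces $Z$ to be transverse to the singular strata of $X$. A lemma of Hochster \cite[Lemma 5.4]{Si} then bounds the \emph{right} cohomological dimension. A general noetherian algebra has no variety $X$ and no strata. It does have residue fields, in the following sense.

\begin{defn}\label{def-residue}
Let $S$ be a critical graded right $R$-module. Its \emph{residue division algebra} is
\[ D(S)=\varinjlim_{0\neq S'\subseteq S}\Hom_R(S',S), \]
where the maps have degree $0$. A division algebra $D$ is \emph{smooth} if it has finite projective dimension over $D\otimes_\kk D^{\op}$. We say that $R$ has \emph{smooth residue algebras} if every $D(S)$ is smooth.
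\end{defn}

If $R$ is commutative, the $D(S)$ are the residue fields of the points of $\Proj R$, together with $\kk$. They are smooth because $\kk$ is perfect. Our main result is that this generic smoothness is all that one needs.

\begin{theorem}[Theorem \ref{thm-sum}]\label{thm-main}
Let $R$ be a noetherian connected graded algebra with smooth residue algebras.

$(1)$ $R$ has finite left and right cohomological dimension.

$(2)$ If $\operatorname{char}\kk=0$, there is a product $q(t)$ of cyclotomic polynomials such that $q(t)\sum_n(\dim M_n)t^n\in\ZZ[t^{\pm1}]$ for every finitely generated graded left or right module $M$. In particular, $\GK M$ is a finite integer.
\end{theorem}

The hypothesis concerns only generic points of modules. It places no restriction on the singularities of $R$, on its growth, or on the $\chi$ conditions. The ring of infinite cohomological dimension in Theorem \ref{thm-sierra} has commutative residue algebras, so the noetherian property is needed on both sides.

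We check the hypothesis in two settings. The first contains all noetherian geometric idealizers and na\"ive blowups, in every dimension.

\begin{theorem}[Theorem \ref{thm-geom}]\label{thm-introgeom}
Let $\sigma$ be an automorphism of a projective variety with function field $K$. Let $R$ be a noetherian connected graded subalgebra of $K[t;\sigma]$. Then the residue algebras of $R$ are finitely generated fields. Thus Theorem \ref{thm-main} applies to $R$ and to all its graded factor rings.
\end{theorem}

The second setting is not birationally commutative.

\begin{theorem}[Theorem \ref{thm-surface}]\label{thm-introsurf}
Let $R$ be a noetherian connected graded domain of GK-dimension $3$ whose function skew field is smooth. Suppose that its finitely generated modules have Hilbert quasi-polynomials with a common period. Then $R$ has smooth residue algebras, and so has finite left and right cohomological dimension.
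\end{theorem}

Every division algebra on Artin's list \cite{Ar} is smooth; see Remark \ref{rem-artin}.

We do not settle the two questions outright. Theorem \ref{thm-main} shows that a counterexample to the first, or to the second in characteristic zero, must produce a division algebra of infinite Hochschild dimension. We know of no noetherian graded algebra over an algebraically closed field that produces one.

We now describe the proof. Its core is Theorem \ref{thm-diagonal}, which says that the bimodule $R$ is built in finitely many steps from bimodules $N\otimes_\kk M$, with $N$ and $M$ finitely generated. These finitely many modules take the place of the singular strata. Decompositions of this kind were obtained by Rouquier \cite{Rq} and Lunts \cite{Lu} for schemes, and by Elagin, Lunts and Schn\"urer \cite{ELS} for algebras finite over their centres. Those proofs stratify a commutative scheme.

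We use instead the Gabriel filtration, which builds every bimodule from products $N\otimes_\kk M$ by a transfinite process. We then make the process finite with a Tate-type cohomology theory that commutes with direct limits. This last idea is Kropholler's \cite{Kr}, from his work on groups of type $FP_\infty$. Part (2) of Theorem \ref{thm-main} follows by taking traces, in the spirit of Tabuada's work on numerical Grothendieck groups \cite{Ta}.

\section{Definitions}

In this section we fix notation and collect some standard facts. From now on $R$ is a noetherian connected graded algebra. Modules are graded, and are right modules unless we say otherwise. Homomorphisms have degree $0$, and unadorned tensor products are over $\kk$. We will often use \cite[Theorem 0.1]{SZ}:
\begin{equation}\label{subexp}
\limsup_n\,(\dim R_n)^{1/n}\leq1.
\end{equation}

For a finitely generated left or right module $M$, let $t_i(M)$ be the largest degree of a generator of the $i$th term of its minimal free resolution. Put $t_i(M)=-\infty$ if that term is zero. If $A$ is a module on the other side, this resolution shows that
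\begin{equation}\label{torbound}
A_{\geq n}=0\quad\Longrightarrow\quad \Tor_i^R(M,A)\text{ vanishes in degrees }\geq n+t_i(M).
\end{equation}

Krull dimension is computed in the category of graded modules. A nonzero finitely generated module is \emph{critical} if all its proper quotients have smaller Krull dimension. Every nonzero module has a critical submodule. A critical module $S$ is uniform, and every nonzero map from a submodule of $S$ to $S$ is injective. Thus $D(S)$ is a division algebra, unchanged when $S$ is replaced by a nonzero submodule. If $S$ is finite-dimensional, then $D(S)=\kk$. If $R$ is a domain, then $D(R)$ is the degree $0$ part of its graded quotient ring, the \emph{function skew field} of $R$.

A finitely generated field $F/\kk$ is smooth, since $F\otimes F$ is a localization of a smooth commutative algebra. See \cite{YZ} for more on smooth division algebras.

For an ordinal $\alpha$, let $\sh C_\alpha$ be the class of modules whose finitely generated submodules have Krull dimension $<\alpha$. It is a localizing subcategory. Write $\pi$ for the quotient functor and $\omega$ for its right adjoint. We use the following facts from \cite{Ga}. The functor $\omega$ commutes with direct sums, and the kernel and cokernel of $M\to\omega\pi M$ lie in $\sh C_\alpha$. If $M\in\sh C_{\alpha+1}$, then $\pi M$ is a union of objects of finite length. Their composition factors have the form $\pi S$ with $S$ critical of dimension $\alpha$, and $\End(\pi S)=D(S)$. We write $\overline S=\omega\pi S$. This is a $(D(S),R)$-bimodule containing $S$.

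\begin{defn}
A \emph{bimodule} is a $\ZZ^2$-graded $(R,R)$-bimodule $T=\bigoplus T_{a,b}$, central over $\kk$, in which the left action raises $a$ and the right action raises $b$. Its \emph{rows} are the right modules $T_a=\bigoplus_bT_{a,b}$. For a left module $N$ and a right module $M$, the \emph{external product} $N\boxtimes M$ is the bimodule with components $N_a\otimes M_b$. The \emph{Hankel bimodule} $\Theta$ has
\[ \Theta_{a,b}=R_{a+b}\quad\text{for }a,b\geq0, \]
and is zero otherwise. Both actions on $\Theta$ are given by multiplication.
\end{defn}

A complex of bimodules is \emph{pseudo-coherent} if it is quasi-isomorphic to a bounded above complex of finitely generated free bimodules. We do not assume that $R\otimes R^{\op}$ is noetherian.

A \emph{tower} for an object $Z$ of a derived category is a sequence of maps $0=Z_0\to Z_1\to\dots\to Z_\ell=Z$. Its \emph{factors} are the cones of these maps. Complexes are indexed cohomologically.

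\section{Building the diagonal}

Let $\mathsf D$ be the bounded derived category of bimodules. Let $\mathsf T\subseteq\mathsf D$ be the thick subcategory generated by external products of \emph{finitely generated} modules. Since $R$ is noetherian on both sides, every object of $\mathsf T$ is pseudo-coherent. In this section we prove:

\begin{theorem}\label{thm-diagonal}
If $R$ has smooth residue algebras, then $\Theta\in\mathsf T$.
\end{theorem}

We first give two lemmas, which hold for every noetherian $R$.

\begin{lemma}\label{lem-pc}
The bimodule $\Theta$ is pseudo-coherent.
\end{lemma}

\begin{proof}
Since $\Theta$ is bounded below, it has a minimal free resolution. We must show that each cohomology group of $\kk\Lt_R\Theta\Lt_R\kk$ is finite-dimensional. As $R$ is left noetherian, it suffices to show that each left module $\Tor^R_i(\Theta,\kk)$ is finitely generated.

For fixed $b$, the left module $\bigoplus_a\Theta_{a,b}$ is zero or a shift of $R_{\geq b}$, so it is finitely generated. Computing with the minimal resolution of $\kk$, we see that the part of $\Tor_i^R(\Theta,\kk)$ of right degree $b$ is finitely generated. Its $(a,b)$ component is $\Tor^R_i(R_{\geq a},\kk)_{a+b}$, and for $a\geq1$ we have
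\[ \Tor_i^R(R_{\geq a},\kk)\cong\Tor^R_{i+1}(R/R_{\geq a},\kk). \]
By \eqref{torbound}, only the degrees $0\leq b\leq\max(0,t_{i+1}(\kk))$ occur.
\end{proof}

Call a bimodule $T$ \emph{negligible} if $\Hom_{\mathsf D/\mathsf T}(\Theta,T[i])=0$ for all $i\in\ZZ$.

\begin{lemma}\label{lem-negl}
Direct summands and direct limits of negligible bimodules are negligible. If two terms of a short exact sequence are negligible, so is the third. Every external product is negligible.
\end{lemma}

\begin{proof}
The claims about summands and exact sequences are formal. By the construction of the Verdier quotient,
\[ \Hom_{\mathsf D/\mathsf T}(\Theta,T[i])=\varinjlim\Hom_{\mathsf D}(\Theta',T[i]), \]
where the limit is over maps $\Theta'\to\Theta$ with cone in $\mathsf T$. By Lemma \ref{lem-pc}, each such $\Theta'$ is pseudo-coherent. Hence each $\Hom_{\mathsf D}(\Theta',T[i])$ commutes with direct limits in the bimodule $T$, and so does their limit. Finally, every external product is a directed union of bimodules in $\mathsf T$.
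\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-diagonal}]
We show that every bimodule is negligible. Then the identity of $\Theta$ is zero in $\mathsf D/\mathsf T$, and so $\Theta\in\mathsf T$.

Every module lies in $\sh C_\alpha$ once $\alpha$ exceeds the Krull dimension of $R$. So it is enough to prove, by induction on $\alpha$, that a bimodule $T$ with rows in $\sh C_\alpha$ is negligible. The case $\alpha=0$ is trivial.

Left multiplication by a homogeneous element of $R$ is a homomorphism between rows. Thus any functorial submodule of the rows defines a sub-bimodule. If $\alpha$ is a limit ordinal, then $T$ is the union of its $\sh C_\beta$-torsion sub-bimodules for $\beta<\alpha$, and Lemma \ref{lem-negl} applies.

Suppose the claim holds for $\alpha$, and let the rows of $T$ lie in $\sh C_{\alpha+1}$. The socle series of the objects $\pi T_a$ pull back to an exhaustive increasing filtration of $T$. By Lemma \ref{lem-negl}, we may assume that every $\pi T_a$ is semisimple. The kernel and cokernel of $T\to\bigoplus_a\omega\pi T_a$ are negligible by induction, so it suffices to treat the target.

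Let $S$ run over critical modules representing the simple objects that occur, and put $N^S=\bigoplus_a\Hom(\pi S,\pi T_a)$. This is a left $R$-module with a commuting right action of $D(S)$. Since $\omega$ commutes with direct sums, evaluation gives an isomorphism of bimodules
\[ \bigoplus_S N^S\otimes_{D(S)}\overline S\ \cong\ \bigoplus_a\omega\pi T_a. \]

Fix $S$ and let $D=D(S)$. By hypothesis, $D$ has a finite resolution $P_\bullet$ by projective $D\otimes D^{\op}$-modules. Tensor products over $D$ are exact, so $N^S\otimes_DP_\bullet\otimes_D\overline S$ is a finite resolution of $N^S\otimes_D\overline S$. Each of its terms is a summand of a direct sum of copies of $N^S\boxtimes\overline S$. By Lemma \ref{lem-negl}, $N^S\otimes_D\overline S$ is negligible.
\end{proof}

\begin{corollary}\label{cor-tower}
Suppose that $R$ has smooth residue algebras. Then $\Theta$ is a direct summand of a complex that has a tower with factors
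\[ (N_s\boxtimes M_s)[n_s],\qquad s=1,\dots,\ell, \]
where the $N_s$ and $M_s$ are finitely generated. The same is true of $R$, in the derived category of $\ZZ$-graded bimodules, for some other choice of these data.
\end{corollary}

\begin{proof}
The first statement restates Theorem \ref{thm-diagonal}. Let $\Theta^+\subset\Theta$ be the sum of the rows $\Theta_a$ with $a\geq1$. Since $\Theta/\Theta^+=\kk\boxtimes R$, we have $\Theta^+\in\mathsf T$. Passing to the total grading gives an exact sequence
\[ 0\to\Tot\Theta^+\to\Tot\Theta\to R\to0. \]
Here the first map sends $r\in\Theta^+_{a,b}$ to the difference of its copies in $\Theta_{a,b}$ and $\Theta_{a-1,b+1}$. The second statement follows.
\end{proof}

\begin{remark}
If $R$ is a domain, smoothness of its function skew field $D$ is necessary for Corollary \ref{cor-tower}. Indeed, tensor the tower for $R$ on both sides with the graded quotient ring and take degree $0$. Each factor becomes a shift of a free $D\otimes D^{\op}$-module.
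\end{remark}

\section{Cohomological dimension}

In this section we prove the first part of Theorem \ref{thm-main}.

\begin{theorem}\label{thm-cd}
If $R$ has smooth residue algebras, then $R$ has finite left and right cohomological dimension.
\end{theorem}

Tensoring a module with the tower of Corollary \ref{cor-tower} gives a tower whose factors are unbounded. The next lemma cuts off their tails. It applies to left and to right modules.

\begin{lemma}\label{lem-trunc}
Let $Z$ have a tower with factors $\bigoplus_{i\leq L}E_{s,i}[-i]$, for $s=1,\dots,\ell$, where $L\geq0$ and the $E_{s,i}$ are modules. Let $G$ be a direct summand of $Z$ such that $H^i(G)=0$ for all nonzero $i\geq-\ell$. Then $H^0(G)$ is a direct summand of a complex $Z'$ that has a tower with factors $\bigoplus_{-s\leq i\leq L}E_{s,i}[-i]$.
\end{lemma}

\begin{proof}
We construct maps $Z_s\to Z'_s$ inductively, with $Z'_s\in D^{\geq-s}$ and with fibre in $D^{\leq-1}$. Write the $s$th factor as $E'\oplus E''$, where $E''$ is the sum of the terms with $i<-s$. The composite
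\[ (E'\oplus E'')[-1]\to Z_{s-1}\to Z'_{s-1} \]
vanishes on $E''[-1]$, since $E''[-1]\in D^{\leq-s}$ and $Z'_{s-1}\in D^{\geq1-s}$. Let $Z'_s$ be the cone of the induced map $E'[-1]\to Z'_{s-1}$, and complete to a morphism of triangles. By the five lemma, $Z_s\to Z'_s$ is bijective on $H^i$ for $i\geq0$ and surjective on $H^{-1}$. So its fibre lies in $D^{\leq-1}$.

Put $Z'=Z'_\ell$. Since $Z'\in D^{\geq-\ell}$, the map $G\to Z\to Z'$ factors through $\tau_{\geq-\ell}G=H^0(G)$. Since the fibre of $Z\to Z'$ lies in $D^{\leq-1}$, the map $Z\to G\to H^0(G)$ factors through $Z'$. The resulting composite $H^0(G)\to Z'\to H^0(G)$ induces the identity on $H^0$, so it is the identity.
\end{proof}

Call an inverse system \emph{pro-zero} if each term receives the zero map from some later term. Such systems are closed under subquotients and extensions. The next lemma is the counterpart of transversality to a stratum.

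\begin{lemma}\label{lem-prozero}
Let $N$ be a finitely generated left module and let $i\geq1$. Then the system $\{\Tor_i^R(R/R_{\geq n},N)\}_n$ is pro-zero.
\end{lemma}

\begin{proof}
Suppose $N$ lives in degrees $\geq m$. The $n$th term embeds in $\Tor_{i-1}^R(R_{\geq n},N)$, so it lives in degrees $\geq n+m$. By \eqref{torbound}, it lives in degrees $<n+t_i(N)$. So the transition map from $n'$ to $n$ is zero once $n'+m\geq n+t_i(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cd}]
Take the tower for $R$ from Corollary \ref{cor-tower}, and let $Y$ be any left module. Then $Y=R\Lt_RY$ is a summand of a complex that has a tower with factors
\[ N_s\otimes(M_s\Lt_RY)[n_s]\ \cong\ \bigoplus_{j\geq0}N_s\otimes\Tor_j^R(M_s,Y)[j+n_s]. \]
By Lemma \ref{lem-trunc}, $Y$ is a summand of a finite iterated extension of objects $(N_s\otimes W)[-i]$, where $W$ is a graded vector space and $i\geq-\ell$. For such an object,
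\[ H^{-q}\bigl(R/R_{\geq n}\Lt_R(N_s\otimes W)[-i]\bigr)=\Tor^R_{q+i}(R/R_{\geq n},N_s)\otimes W. \]
By Lemma \ref{lem-prozero}, this system is pro-zero when $q>\ell$. Hence $\{\Tor_q^R(R/R_{\geq n},Y)\}_n$ is pro-zero for all $q>\ell$.

Now let $M$ be a finitely generated right module and let $Y=M^*$ be its graded $\kk$-dual. Then
\[ \underline{\Ext}^q_R(R/R_{\geq n},M)\cong\Tor^R_q(R/R_{\geq n},Y)^*, \]
so $H^q_{\mathfrak m}(M)=0$ for $q>\ell$. Local cohomology commutes with direct limits, so this holds for all $M$. The conclusion of Corollary \ref{cor-tower} is left-right symmetric, and the same argument works on the other side.
\end{proof}

\section{Hilbert series}

We now prove the second part of Theorem \ref{thm-main}. The plan is to show that the Hilbert functions of the tails of all modules span a finite-dimensional space.

\begin{theorem}\label{thm-hilb}
Suppose that $\operatorname{char}\kk=0$ and that $R$ has smooth residue algebras. There is a product $q(t)$ of cyclotomic polynomials such that $q(t)\sum_n(\dim M_n)t^n\in\ZZ[t^{\pm1}]$ for every finitely generated left or right module $M$.
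\end{theorem}

Dimensions of direct summands are not determined by the factors of a tower, so we work with traces of idempotents.

\begin{lemma}\label{lem-trace}
Fix finitely generated modules $M_1,\dots,M_\ell$ and an integer $L\geq0$. There is a finite-dimensional space $\sh V$ of functions $\ZZ\to\kk$ with the following property. Suppose that $Z$ has a tower with factors $W_s\otimes M_s$, where each $W_s$ is a finite-dimensional vector space graded in cohomological degrees $[-\ell,L]$. Then for every endomorphism $e$ of $Z$ in the derived category, $\sh V$ contains the function
\[ b\mapsto\sum_i(-1)^i\operatorname{tr}\bigl(e\mid H^i(Z)_b\bigr). \]
\end{lemma}

\begin{proof}
Let $Q_s$ be the minimal free resolution of $M_s$. In each internal degree $b$ it is a finite-dimensional complex. Let $\sh A$ be the dg category whose objects are the $Q_s$, with morphisms of internal degree $0$. Its cohomology groups $\Ext^i_R(M_s,M_{s'})_0$ are finite-dimensional.

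We use two standard facts \cite[Chapter I, Sections 1--3]{Se}. First, $H^*\sh A$ has an $A_\infty$-structure with an $A_\infty$-quasi-isomorphism $f=(f_n)\colon H^*\sh A\to\sh A$. Second, $f$ induces an exact equivalence between the homotopy categories of one-sided twisted complexes. Twisted complexes over $\sh A$ embed fully in the derived category by totalization.

By induction along the tower, $Z$ is therefore the image of a twisted complex $(\bigoplus_sW_s\otimes Q_s,\delta)$ over $H^*\sh A$, with $\delta$ strictly triangular in $s$. The endomorphism $e$ is the image of a closed endomorphism $\epsilon$. Thus $e$ is represented on the graded module $\bigoplus_sW_s\otimes Q_s$ by the chain map
\[ \tilde e=\sum f_n(\delta,\dots,\delta,\epsilon,\delta,\dots,\delta). \]
By triangularity, only terms with $n\leq2\ell-1$ occur.

The entries of $\delta$ and $\epsilon$ lie in the spaces $\Ext^i_R(M_s,M_{s'})_0$ with $i\leq L+\ell+1$. Fix bases of these finitely many spaces. Each diagonal block of $\tilde e$ is a sum of terms $\lambda\otimes f_n(x_1,\dots,x_n)$, where $\lambda\in\End_\kk(W_s)$ and the $x_j$ are basis elements. By the Hopf trace formula, the function in the statement is the supertrace of $\tilde e$ in internal degree $b$. It is therefore a linear combination of the functions
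\[ b\mapsto\operatorname{str}\bigl(f_n(x_1,\dots,x_n)\mid(Q_s)_b\bigr), \]
taken over those $f_n(x_1,\dots,x_n)$ that are endomorphisms of some $Q_s$ of cohomological degree $0$. There are finitely many such functions, and they do not depend on $Z$ or $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hilb}]
Take the tower for $\Theta$ from Corollary \ref{cor-tower}. Let $L=\max_s(0,-n_s)$, and let $\sh V$ be given by Lemma \ref{lem-trace}.

Let $M$ be a finitely generated right module. For $a\in\ZZ$, consider the exact functor $\Phi_a(T)=(M\Lt_RT)_a$ from complexes of bimodules to complexes of right modules. Here the subscript refers to the sum of the degree in $M$ and the left degree in $T$. We have
\[ \Phi_a(N_s\boxtimes M_s)\cong\bigoplus_{j\geq0}\Tor^R_j(M,N_s)_a\otimes M_s[j], \]
and each of these Tor groups is finite-dimensional.

Let $G=\Phi_a(\Theta)$. Its part of degree $b$ is $(M\Lt_RR_{\geq b})_{a+b}$ for $b\geq0$, and is zero for $b<0$. Take $a\geq\max_{i\leq\ell+1}t_i(M)$. By \eqref{torbound},
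\[ \Tor_i^R(M,R/R_{\geq b})_{a+b}=0\quad\text{for }i\leq\ell+1. \]
So $H^0(G)_b\cong M_{a+b}$ for $b\geq0$, and $H^i(G)=0$ for all nonzero $i\geq-\ell$. By Lemma \ref{lem-trunc}, $H^0(G)$ is a summand of a complex of the kind considered in Lemma \ref{lem-trace}. Applying that lemma to the projector, we find that the sequence $(\dim M_{a+b})_{b\geq0}$ is the restriction of an element of $\sh V$.

Let $\sh W$ be the $\QQ$-span of these sequences, over all $M$ and all $a$ as above. As $\operatorname{char}\kk=0$, the space $\sh W$ is finite-dimensional. It is stable under the shift $b\mapsto b+1$. The minimal polynomial of the shift gives one linear recurrence that every Hilbert function eventually satisfies. So the Hilbert series of all finitely generated right modules are rational, with a common denominator.

By Fatou's lemma on rational series with integer coefficients, the reduced denominator of each series may be taken in $\ZZ[t]$ with constant term $1$. By \eqref{subexp}, it has no zero in the open unit disc. By Kronecker's theorem, its zeros are roots of unity. Left modules are treated in the same way, and we multiply the two denominators.
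\end{proof}

\section{Subalgebras of twisted rings}

We turn to examples. Let $K$ be a finitely generated field over $\kk$ and let $\sigma\in\operatorname{Aut}_\kk K$. Call $(K,\sigma)$ \emph{geometric} if $K=\kk(X)$ for a projective variety $X$ on which $\sigma$ acts as an automorphism, with $\sigma(f)=f\circ\sigma$. This section and the next prove:

\begin{theorem}\label{thm-geom}
Let $(K,\sigma)$ be geometric, and let $R$ be a noetherian connected graded subalgebra of $K[t;\sigma]$. Then every residue algebra of $R$ is a finitely generated field.
\end{theorem}

Here we deal with modules that have a nonzero annihilator.

\begin{notation}\label{not-twist}
Write $R_n=V_nt^n$ and $R_{ab}=\sigma^a(V_{b-a})\subset K$, so that $R_{ab}R_{bc}\subseteq R_{ac}$. We regard an element of $R_{b-a}$, acting on the degree $a$ part of a module, as an element of $R_{ab}$. Suppose $R$ is generated in degrees $\leq g$. The function field $K_R\subseteq K$ of $R$ consists of the ratios of elements of the same $V_n$. If $t\in R$, then $R_{ab}\subseteq R_{a'b'}$ whenever $[a,b]\subseteq[a',b']$.
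\end{notation}

We begin with four elementary lemmas. Recall that the Veronese rings $R^{(p)}$ are noetherian \cite[Proposition 5.10]{AZ}.

\begin{lemma}\label{lem-ver}
Let $S$ be critical and let $p\geq1$. There are a nonzero submodule $S'\subseteq S$ and an integer $a$ such that the $R^{(p)}$-module $\bigoplus_nS'_{a+pn}$ is nonzero, and such that $D(S)$ embeds in $D(S'')$ for each critical submodule $S''$ of it.
\end{lemma}

\begin{proof}
Choose $S'$ to be nonzero in as few residue classes of degrees modulo $p$ as possible, and let $a$ lie in one of them. Every nonzero submodule of $S'$ is nonzero in this class. So $\bigoplus_nS'_{a+pn}$ is uniform, and restriction defines a ring homomorphism $D(S)\to D(S'')$.
\end{proof}

\begin{lemma}\label{lem-point}
Let $F\supseteq\kk$ be a field, and let $S$ be an infinite-dimensional critical $R$-submodule of an $R\otimes F$-module $G$. Suppose that $\dim_FG_n\leq1$ on arbitrarily late intervals of $g$ consecutive degrees. Then $D(S)$ embeds in $F$.
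\end{lemma}

\begin{proof}
Every nonzero submodule of $S$ is infinite-dimensional, so it is nonzero somewhere in each late interval of $g$ degrees. Let $\phi\colon S'\to S$ be a map. If $0\neq x\in S'_n$ and $\dim_FG_n=1$, then $\phi(x)=\lambda_xx$ with $\lambda_x\in F$. For two such elements $x$ and $x'$, the module $xR\cap x'R$ contains a third. Hence $\lambda_x=\lambda_{x'}$, and $\phi\mapsto\lambda_x$ is the required embedding.
\end{proof}

\begin{lemma}\label{lem-fg}
Let $R\subseteq F[t;\tau]$ be noetherian with $t\in R$, where $F$ is any field. Then $K_R=\kk(V_n)$ for $n\gg0$.
\end{lemma}

\begin{proof}
Put $F_n=\kk(V_n)$, so that $K_R=\bigcup F_n$. For $n\geq g$, the field $F_{n+1}$ is generated by $F_n$ and $\tau(F_n)$. So the chain is constant from the first such $n$ with $F_{n+1}=F_n$. If there is none, then for each $n\geq g$ some $f\in R_{n+1-g,n+1}$ lies outside $F_n$. Then $V_{n+1}\supseteq V_{n+1-g}\oplus V_{n+1-g}f$, which contradicts \eqref{subexp}.
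\end{proof}

\begin{lemma}\label{lem-subfield}
If $(K,\sigma)$ is geometric and $\kk\subseteq K_0\subseteq K$ is a subfield with $\sigma(K_0)=K_0$, then $(K_0,\sigma)$ is geometric.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq X\times\Spec K_0$ be the closure of the image of $\Spec K$. It is integral with function field $K$, and it is invariant under $\sigma\times\sigma$. It defines an equivariant $K_0$-point of the Hilbert scheme of $X$. The closure $X_0$ of the image of this point is a $\sigma$-stable projective variety.

Put $K_1=\kk(X_0)\subseteq K_0$. Then $\Gamma=\Gamma_1\times_{K_1}K_0$ for an integral subscheme $\Gamma_1\subseteq X\times\Spec K_1$. Since $\Gamma_1$ dominates $X$, its function field is also $K$. Hence $K\otimes_{K_1}K_0\to K$ is injective, and so $K_1=K_0$.
\end{proof}

Next we prove a Nullstellensatz for $R$. The usual determinant trick is not available, because each $R_{a,a+n}$ can be used only once in a product. We replace it by a dimension count. Valuations below are trivial on $\kk$, and $v(V)$ denotes the minimum of $v$ on a finite-dimensional space $V$.

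\begin{lemma}\label{lem-null}
Let $P=\bigoplus I_nt^n$ be a graded prime ideal of $R$, and let $z\in V_n\smallsetminus I_n$. There is a valuation $v$ of $K$ with
\[ v(z)=v(V_n)<v(I_n). \]
\end{lemma}

\begin{proof}
Call $v$ \emph{good} for $zt^n$ if it satisfies this condition. If $v$ is good for a product $(zt^n)(z't^{n'})$, then $v$ is good for $zt^n$ and $v\circ\sigma^n$ is good for $z't^{n'}$. So the elements with no good valuation form a graded ideal $P'$, with $P\subseteq P'\subseteq R_{\geq1}$. Suppose $P'\neq P$. By the graded Goldie theorem \cite{GS}, $P'$ contains an element $zt^n$ that is regular modulo $P$. We show that a power of it lies in $P$, which is absurd.

Put $V=V_n$ and $I=I_n$, and let a superscript $(s)$ denote the image under $\sigma^{sn}$. Every closed point of $\Proj\bigoplus_mV^m$ is the centre of a valuation. So $z$ vanishes wherever $I$ does, and $z^m\in IV^{m-1}$ for some $m$. Hence every valuation satisfies
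\[ v(z^{(s)})-v(V^{(s)})\geq\tfrac1m\bigl(v(I^{(s)})-v(V^{(s)})\bigr). \]
Sum over $0\leq s<m$, and note that $I^{(s)}\prod_{j\neq s}V^{(j)}\subseteq I_{mn}$. We get $v(z^{(0)}\cdots z^{(m-1)})\geq v(I_{mn})$.

Replacing $zt^n$ by its $m$th power, we may thus assume that $v(z)\geq v(I)$ for every $v$. Then $I$ has no zeros on $\Proj\bigoplus_m(I+\kk z)^m$. So $zW\subseteq IW$, where $W=(I+\kk z)^e$ for some $e$.

Let $w$ be a column vector whose entries $w_1,\dots,w_r$ are a basis of $W$. There is an $r\times r$ matrix $C$ with entries in $I$ such that $A=z\cdot1-C$ satisfies $Aw=0$. The rows of $A^{(s)}$ therefore lie in the $K$-span of the $r-1$ vectors
\[ u^{(s)}_j=w^{(s)}_1e_j-w^{(s)}_je_1,\qquad 2\leq j\leq r. \]

We look for $0\neq\theta\in(\kk^r)^{\otimes N}$ that pairs to zero with each tensor $u^{(0)}_{j_0}\otimes\dots\otimes u^{(N-1)}_{j_{N-1}}$. Each pairing takes values in $W^{(0)}\cdots W^{(N-1)}\subseteq(V_{nN})^e$. So we are imposing at most $(r-1)^N(\dim R_{nN})^e$ linear conditions over $\kk$. By \eqref{subexp}, this is less than $r^N$ for large $N$, and $\theta$ exists. Then
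\[ \bigl(A^{(0)}\otimes\dots\otimes A^{(N-1)}\bigr)\theta=0. \]
Modulo $I_{nN}$, this matrix is the scalar $z^{(0)}\cdots z^{(N-1)}$. Looking at a nonzero coordinate of $\theta$ gives $(zt^n)^N\in P$.
\end{proof}

\begin{proposition}\label{prop-unfaithful}
Suppose that $(K,\sigma)$ is geometric, $t\in R$ and $K=K_R$. Let $S$ be an infinite-dimensional critical module whose annihilator $P$ is a nonzero prime. Then $D(S)$ embeds in a residue algebra of an algebra as in Theorem \ref{thm-geom}, whose function field has smaller transcendence degree than $K$.
\end{proposition}

\begin{proof}
\emph{Step 1: a valuation over $P$.}
Let $\Lambda=R/P$, and let $U$ be a critical right ideal of $\Lambda$. For a nonzero homogeneous $u\in U$, let $\Sigma(u)$ be the set of valuations that are good for a lift of $u$. It does not depend on the lift, and it is nonempty by Lemma \ref{lem-null}. It is constructible in the Zariski--Riemann space of $K$, and $\Sigma(ur)\subseteq\Sigma(u)$ whenever $ur\neq0$. Since $U$ is uniform, these sets have the finite intersection property. The Zariski--Riemann space is compact in the constructible topology, so some $v$ lies in all of them.

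As $P\neq0$, the valuation $v$ is nontrivial. Its residue field $\kappa$ thus has smaller transcendence degree than $K$. The one-dimensional $\kappa$-spaces
\[ \{f\mid v(f)\geq v(V_n)\}\big/\{f\mid v(f)>v(V_n)\},\qquad n\geq0, \]
form an $R\otimes\kappa$-module that receives a map from $R$. Let $G$ be its quotient by the $\kappa$-span of the image of $P$. By the choice of $v$, the map $U\to G$ is injective. By Lemma \ref{lem-point}, $K'=D(U)$ is a subfield of $\kappa$.

\emph{Step 2: a birationally commutative factor.}
By \cite{GS}, $\Lambda$ has a regular homogeneous element $c$ of positive degree and a graded simple artinian quotient ring $Q$. The module $UQ$ is graded simple, with endomorphism ring $K'$.

We claim that $\dim_{K'}(UQ)_a\leq1$ for all $a$. Otherwise, by density and by clearing denominators, there are $x,x'\in U$ of the same degree and $r\in R$ with $x\neq0$ and $xr=0\neq x'r$. This is impossible in $G$.

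Left multiplication by $c$ identifies $Q$ with a shift of itself. So there is an isomorphism $\vartheta$ from $UQ$ to its shift by some positive multiple $p$ of $\deg c$. Conjugation by $\vartheta$ is an automorphism $\sigma'$ of $K'$. For $0\leq a<p$ with $(UQ)_a\neq0$, choose $0\neq e_0\in(UQ)_a$ and put $e_j=\vartheta^j(e_0)$. For $r\in R_{pm}$, define $\rho(r)\in K'$ by $e_0r=\rho(r)e_m$. Then
\[ e_jr=\sigma'^j(\rho(r))e_{j+m}, \]
and $r\mapsto\rho(r)t^m$ is a homomorphism $R^{(p)}\to K'[t;\sigma']$.

Since $UQ$ is faithful over $\Lambda$, the kernels of these finitely many homomorphisms intersect in $P^{(p)}$. Their product therefore kills $S$. By Lemma \ref{lem-ver}, $D(S)$ embeds in a residue algebra of the image $R'$ of one of them. Fix the corresponding $a$.

We have $R'_1\neq0$, because $c$ is regular. If $\phi\in K'$, then $\phi(e_0)=e_0r'r^{-1}$ for some $r,r'$ of equal degree divisible by $p$, with $r$ regular modulo $P$. So $\phi=\rho(r')/\rho(r)$, and $K'$ is the function field of $R'$. By Lemma \ref{lem-fg}, there are $r_0,\dots,r_d$ in some $R_{pm}$ such that the ratios $f'_i=\rho(r_i)/\rho(r_0)$ generate $K'$.

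Put $\tau=\sigma^p$ and $f_i=\sigma^a(r_ir_0^{-1})\in K$. For $j\gg0$ there is a nonzero $u\in U_{a+pj}$. It satisfies $ur_0\neq0$ and $ur_i=\sigma'^j(f'_i)\,ur_0$. Reading this in $G$, we find that
\begin{equation}\label{residues}
v(\tau^jf_i)\geq0,\quad\text{and}\quad\tau^jf_i\text{ has residue }\sigma'^j(f'_i),\qquad\text{for }j\gg0.
\end{equation}

\emph{Step 3: the factor is geometric.}
Let $\sh I=\OO_X+\sum f_i\OO_X$, and write $\sh I=\sh J\sh L$ with $\sh J$ an ideal sheaf and $\sh L$ invertible. Let $X_1$ be the blowup of the $\tau$-invariant ideal $\sum_{j\in\ZZ}(\tau^j)^*\sh J$. Then $\tau$ acts on $X_1$. At each point of $X_1$, one of the summands generates this invertible ideal, so some $\tau$-translate of $\sh I\OO_{X_1}$ is invertible there.

Let $x$ be the centre of $v$ on $X_1$, and put $x_j=\tau^j(x)$. The closures of the sets $\{x_j\mid j\geq m\}$ stabilize as $m$ grows, and $\tau$ permutes the components of the limit. Choose a component $Y$ at whose generic point $\sh I\OO_{X_1}$ is invertible, and choose $q\geq1$ with $\tau^qY=Y$.

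The point $x_j$ is the centre of $v\circ\tau^j$. If $j\gg0$ and $\sh I\OO_{X_1}$ is invertible at $x_j$, then \eqref{residues} shows that $1$ generates it there. Such points are dense in $Y$. So the $f_i$ and the $\tau^qf_i$ are regular at the generic point of $Y$.

Let $\Psi$ be a polynomial over $\kk$. By \eqref{residues}, the function $\Psi(f,\tau^qf)$ vanishes at a late point $x_j$ if and only if $\Psi(f',\sigma'^qf')=0$. By density, the same criterion decides whether it vanishes on $Y$. Hence $f'_i\mapsto f_i|_Y$ defines an embedding $K'\to\kk(Y)$ that intertwines $\sigma'^q$ and $\tau^q$. Thus $R'^{(q)}\subseteq\kk(Y)[t;\tau^q]$, with function field $K'$. One more application of Lemma \ref{lem-ver} finishes the proof.
\end{proof}

\section{Faithful modules}

In this section we treat the remaining modules by passing to sheaves, and complete the proof of Theorem \ref{thm-geom}. Throughout, we use Notation \ref{not-twist}, and assume that $t\in R$ and that $K=K_R=\kk(X)$, with $\sigma$ acting on the projective variety $X$.

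\begin{proposition}\label{prop-faithful}
Let $S$ be a critical module all of whose nonzero submodules are faithful. Then $D(S)$ embeds in the function field of a subvariety of $X$.
\end{proposition}

Put $\sh R_{ab}=R_{ab}\OO_X\subset K$. An \emph{$\sh R$-module} is a family $\sh G=(\sh G_n)$ of coherent sheaves with associative unital maps $\sh G_a\otimes\sh R_{ab}\to\sh G_b$. It is \emph{coherent} if it is generated by finitely many of the $\sh G_n$.

Such a $\sh G$ is a coherent sheaf of modules over $R\otimes\OO_X$, which is noetherian on affine opens by the Hilbert basis theorem. So submodules of $\sh G$ are coherent. Serre's proof of the finiteness of cohomology on projective space works over the noetherian ring $R$, and shows that each $H^i(X,\sh G)=\bigoplus_nH^i(X,\sh G_n)$ is a finitely generated $R$-module. The same holds on the left. Cohomology modules of this kind were used in \cite{RS}.

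If $W\subset K$ is finite-dimensional, then by the Ore condition
\begin{equation}\label{denominator}
yW\subseteq V_w\quad\text{for some }y\in K^*\text{ and }w\geq1.
\end{equation}

\begin{lemma}\label{lem-vanish}
If $\sh G$ is coherent and $i>0$, then $H^i(X,\sh G)$ has a nonzero annihilator.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-fg}, $R$ is a big subalgebra of $K[t^{\pm1};\sigma]$ in the sense of \cite{RZ}. By \cite[Proposition 3.5]{RZ}, every big subalgebra has exponential growth unless $\sigma$ is quasi-unipotent. So $\sigma$ is quasi-unipotent, and by \cite[Theorem 1.3]{Ke} every ample invertible sheaf is $\sigma$-ample.

Let $\sh A\subset K$ be very ample, and write $\sh A_j=(\sigma^j)^*\sh A$. Let $W=H^0(X,\sh A)$, and choose $y$ and $w$ as in \eqref{denominator}. Let $J$ be the ideal generated by $yWt^w$. As a right ideal it is finitely generated, so $J=\sum_{s\leq N}R_s(yWt^w)R$ for some $N$. Hence $J^m$ is generated as a right ideal by the products
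\[ r_1(yw_1t^w)\cdots r_m(yw_mt^w),\qquad \deg r_j\leq N,\quad w_j\in W. \]
The action of such a product on $\sh G_n$ factors through
\[ \sh G_n\otimes\sh A_{n_1}\otimes\dots\otimes\sh A_{n_m}, \]
where $n\leq n_1\leq n+N$ and $1\leq n_{j+1}-n_j\leq N+w$. The first map in the factorization is multiplication by the sections $\sigma^{n_j}(w_j)$. The second is multiplication by the remaining factors.

We write divisor classes additively. There is $\varepsilon>0$ such that $\sh A_j-\varepsilon\sh A_{j'}$ is nef whenever $|j-j'|\leq N+w$. Every integer in $[n,n+m-1]$ lies within $N+w$ of some $n_j$. So, with $\varepsilon'=\varepsilon/(2N+2w+1)$, the class
\[ \sum_j\sh A_{n_j}-\varepsilon'(\sh A_n+\dots+\sh A_{n+m-1}) \]
is nef. By $\sigma$-ampleness, for any fixed $\sh H$ the class $\sum_j\sh A_{n_j}-\sh H$ is therefore nef for all large $m$, uniformly in the $n_j$.

Fujita's theorem \cite{Fu} provides $\sh H$ such that $\sh G_n\otimes\sh H\otimes\sh P$ has no higher cohomology for any nef invertible sheaf $\sh P$. Thus $H^i(X,\sh G_n)J^m=0$ for $m\gg0$. Since $H^i(X,\sh G)$ is finitely generated, a power of $J$ kills it.
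\end{proof}

\begin{lemma}\label{lem-embed}
Let $S$ be as in Proposition \ref{prop-faithful}. Then $S$ embeds in $H^0(X,\sh G)$ for some coherent $\sh G$.
\end{lemma}

\begin{proof}
The ring $\widetilde R=\bigoplus_nH^0(X,V_n\OO_X)t^n$ lies in the graded quotient ring of $R$, and it is a finitely generated left $R$-module. So $\widetilde Rr\subseteq R$ for some homogeneous $r\neq0$. Thus the right module $\widetilde R/R$ has a nonzero annihilator.

Since $R$ is a domain, the modules with nonzero annihilator form a Serre subcategory. Work modulo this subcategory. A free module $\bigoplus_bR_{ab}$ becomes isomorphic to the sections of $(\sh R_{ab})_b$, and $H^0$ becomes exact by Lemma \ref{lem-vanish}. Take a finite free presentation of $S$, and let $\sh G$ be the cokernel of the corresponding map of $\sh R$-modules. Then the kernel of $S\to H^0(X,\sh G)$ has a nonzero annihilator, so it is zero.
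\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-faithful}]
Take $\sh G$ as in Lemma \ref{lem-embed}. Let $Z$ be minimal among the associated subvarieties of the sheaves $\sh G_n$. The sections killed by the ideal of $Z$ form a nonzero submodule, whose components are torsion-free over $\OO_Z$. By noetherian induction, $\sh G$ has a finite filtration with factors of this kind.

After shrinking $S$, we may therefore embed it in the sections of one such factor, supported on $Z$, say. So $S$ embeds in the stalk $G$ of that factor at the generic point $\eta$ of $Z$. This stalk is a finitely generated module over the noetherian ring $R\otimes F$, where $F=\kk(Z)$. Divide $G$ by a submodule that is maximal among those meeting $S$ in zero. Then $G$ is uniform, and has no nonzero submodule of finite dimension over $F$.

Fix $L$. We claim that for arbitrarily large $s$, all elements of $\sigma^s(V_L)$ are regular at $\eta$. If not, the closure $Y$ of $\{\sigma^s(\eta)\mid s\geq s_0\}$ is a proper subset of $X$ for some $s_0$. Since $\sigma Y\subseteq Y$ and $X$ is noetherian, $\sigma Y=Y$. In particular $\eta\in Y$. Choose a very ample $\sh A\subset K$ with a nonzero section $w_0$ vanishing on $Y$, and apply \eqref{denominator} to $H^0(X,\sh A)$. For every $a$, the element $\sigma^a(yw_0)$ is a section of $\sh I_Y\sh R_{a,a+w}$. So $yw_0t^w$ kills $G$. This contradicts the faithfulness of $S$, and proves the claim.

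Take such an $s$, larger than the degrees of the generators of $G$. For $s\leq a\leq b\leq s+L$, an element $r\in R_{ab}$ acts on $G_a$ as the scalar $r(\eta)\in F$ times $t^{b-a}$. Let $s+g\leq a\leq s+L-g$. An element of $G_a$ killed by $t$ is killed by all the generators of $R$, so it is zero. Also $G_{a+1}=\sum_{j=1}^gG_{a+1-j}R_j=G_at$. So in this range multiplication by $t$ identifies the spaces $G_a$, and $R$ acts on them by scalars.

Apply \eqref{torbound} to $G/G_{\geq n}$. It shows that there is $c\geq g$ such that, for all large $n$, the generators and relations of $G_{\geq n}$ lie in degrees $[n,n+c]$. Take $L=c+2g$ and $n=s+g$, with $s$ large. By the last paragraph, every $F$-linear endomorphism of $G_n$ extends to an endomorphism of $G_{\geq n}/G_{>n+c}$, and hence of $G_{\geq n}$. These extensions are unique and respect idempotents. Since $G_{\geq n}$ is uniform, $\dim_FG_a\leq1$ for $n\leq a\leq n+c$. Now Lemma \ref{lem-point} applies.
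\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-geom}]
A division subalgebra of a finitely generated field is a finitely generated field. So we may freely replace $D(S)$ by a residue algebra that contains it. We induct on the transcendence degree of $K_R$.

By Lemma \ref{lem-ver}, we may pass to a Veronese ring and assume that $R_1\neq0$. After changing $t$, we may assume that $t\in R$. By Lemma \ref{lem-subfield}, we may assume that $K=K_R$. If $S$ is finite-dimensional, then $D(S)=\kk$. Otherwise, replace $S$ by a nonzero submodule whose annihilator $P$ is as large as possible. Then $P$ is prime, and it is the annihilator of every nonzero submodule of $S$. If $P=0$, apply Proposition \ref{prop-faithful}. If $P\neq0$, apply Proposition \ref{prop-unfaithful} and induction.
\end{proof}

\section{Surfaces}

For noncommutative surfaces, we show that only the function skew field needs to be examined, provided Hilbert functions are well behaved.

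\begin{theorem}\label{thm-surface}
Let $R$ be a noetherian domain of GK-dimension $3$ with smooth function skew field. Suppose that there is $p\geq1$ such that the Hilbert function of every finitely generated module is eventually polynomial on each residue class modulo $p$. Then $R$ has smooth residue algebras.
\end{theorem}

\begin{lemma}\label{lem-curve}
Let $S$ be critical. Suppose that its Hilbert function is unbounded, and that every proper quotient of $S$ has bounded Hilbert function. Then $D=D(S)$ is $\kk$ or the function field of a curve.
\end{lemma}

\begin{proof}
For $d\in D$, the submodule $\{x\in S\mid dx\in S\}$ of $S\subseteq\overline S$ is nonzero. So its codimension in $S_n$ is bounded independently of $n$. Suppose that $u\in D\smallsetminus\kk$, and let $c\geq1$ be such a bound for $u$. The element $u$ is transcendental over $\kk$. By induction on $m$, the space
\[ \{x\in S_n\mid u^ix\in S_n\text{ for }0\leq i\leq m\} \]
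has codimension at most $mc$. If $S_n\neq0$, it therefore contains some $x\neq0$ for $m=\lfloor(\dim S_n-1)/c\rfloor$.

Let $d_1,\dots,d_r\in D$ be right linearly independent over $\kk(u)$. There is a constant $c'$ such that $\dim(S_n+\sum_jd_jS_n)\leq\dim S_n+c'$ for all $n$. This space contains the $r(m+1)$ linearly independent vectors $d_ju^ix$. As $m+1\geq(\dim S_n)/c$ and $\dim S_n$ is unbounded, we get $r\leq c$.

So $D$ is finite-dimensional over $\kk(u)$. It follows that $D$ is PI, and is finite over its centre, which is the function field of a curve. By Tsen's theorem, $D$ is commutative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-surface}]
By hypothesis, finitely generated modules have integer GK-dimension, and an additive multiplicity with bounded denominators. Let $S$ be critical. Replace it by a nonzero submodule of least GK-dimension and, subject to that, of least multiplicity. Then every proper quotient of $S$ has smaller GK-dimension.

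Torsion modules have GK-dimension at most $2$. So if $\GK S=3$, then $S$ contains a shift of $R$, and $D(S)$ is isomorphic to the function skew field. If $\GK S=2$, apply Lemma \ref{lem-curve}. If $\GK S=1$, each element of $D(S)$ preserves the finite-dimensional spaces $S_n$ for $n\gg0$. It is thus algebraic over $\kk$, and $D(S)=\kk$. The same conclusion holds if $\GK S=0$.
\end{proof}

\begin{remark}\label{rem-artin}
The division algebras on Artin's list \cite{Ar} are of three kinds, and each kind is smooth. If $D$ is finite over a finitely generated central field $F$, then $D\otimes D^{\op}$ is Azumaya over the regular ring $F\otimes F$. If $D$ is the quotient ring of an Ore extension of the function field $F$ of a curve, then $D\otimes D^{\op}$ is a localization of an iterated Ore extension of $F\otimes F$. If $D$ is the function skew field of a noetherian graded domain of finite global dimension, such as a Sklyanin algebra, localize the finite free bimodule resolution of that domain and take degree $0$.
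\end{remark}

\section{Conclusion}

We gather the results of the paper in one statement.

\begin{theorem}\label{thm-sum}
Let $R$ be a noetherian connected graded algebra with smooth residue algebras.

$(1)$ $R$ has finite left and right cohomological dimension.

$(2)$ If $R$ satisfies $\chi$ on both sides, then $R$ has a balanced dualizing complex.

$(3)$ If $\operatorname{char}\kk=0$, the Hilbert series of the finitely generated left and right $R$-modules are rational, with a common denominator that is a product of cyclotomic polynomials. Each such module has finite integer GK-dimension.

The hypothesis passes to graded factor rings. It holds for the algebras of Theorems \ref{thm-introgeom} and \ref{thm-introsurf}.
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{thm-cd}. Van den Bergh \cite[Theorem 6.3]{VdB} showed that a balanced dualizing complex exists exactly when $\chi$ holds and the cohomological dimension is finite, on both sides. So (2) follows from (1). Part (3) is Theorem \ref{thm-hilb}, since the GK-dimension is then the order of the pole at $t=1$. A critical module over a factor ring of $R$ is critical over $R$, with the same residue algebra. The last assertion is Theorems \ref{thm-geom} and \ref{thm-surface}.
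\end{proof}

Our method has three limitations. It gives no explicit bound on the cohomological dimension. In positive characteristic, traces determine dimensions only modulo the characteristic, so we do not obtain (3). Finally, the hypothesis can be hard to check: we have not verified it for all birationally commutative algebras. The main question left open is whether a residue division algebra of a noetherian connected graded algebra over an algebraically closed field can fail to be smooth. If it cannot, then the question of Stafford and Van den Bergh has a positive answer in full.

\end{document}
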